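\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting Roots in Algebra: the Case of Nilpotent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a polynomial over a commutative ring has an inverse, then its
coefficients of positive index are nilpotent. We deduce this in a few lines
from the fact that a polynomial of degree at most $m$ is determined by its
values at $m+1$ indeterminates. The proof is constructive, handles all
coefficients at once, and needs no ideals, quotient rings, rings of fractions
or decidability hypotheses. It also yields the best possible exponents: if the
polynomial and its inverse have degrees at most $n$ and $m$, then the $i$th
coefficient vanishes under the exponent $\lfloor nm/i\rfloor+1$.
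\end{abstract}

\maketitle

\section{Introduction}

Over an integral domain an invertible polynomial is constant, because degrees
add up under multiplication. Over an arbitrary commutative ring they do not,
and what remains true is
\begin{equation}
fg=1\rightarrow \exists e\,(a_{i}^{e}=0)\qquad (1\leq i\leq n)  \label{nc}
\end{equation}
where
\[
f=\sum_{i=0}^{n}a_{i}T^{i}\,,\quad g=\sum_{j=0}^{m}b_{j}T^{j}\,.
\]
The usual way from the first statement to the second leads through all prime
ideals of the ring, and does not tell what $e$ is.

This has made (\ref{nc}) a test case for constructive algebra. It is the
principal theorem of Schuster's case study \cite{schuster}, where it is proved
by induction over a finite partial order of ideals. That proof assumes
membership in these ideals to be decidable, an assumption subsequently removed
by a proof translation, and the exponent it produces is the entry
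$\binom{n+m}{n}$ of Pascal's triangle. Other constructive readings of the
argument with prime ideals can be found in \cite{blech,persson,powell}. There
are short direct proofs as well: see \cite[Chapter~1, Exercise~2]{AM},
\cite{richman} and \cite[Lemma~II-2.6]{LQ}.

But can one argue by degrees over the given ring itself? One can, if one looks
at copies of $f$ in distinct indeterminates. We will see that
\begin{equation}
fg=1\rightarrow \deg \bigl(f(T_{1})\cdots f(T_{N})\bigr)\leq nm  \label{deg}
\end{equation}
however large $N$ is. Since $a_{i}^{N}$ is a coefficient of degree $iN$ of this
product, (\ref{nc}) follows at once. To prove (\ref{deg}) it is enough to
count roots.

What we contribute is the proof, of which we know no earlier occurrence. The
bound $nm$ is known. The ring defined by the equation $fg=1$ with
$a_{0}=b_{0}=1$ is the Chow ring of a Grassmannian of dimension $nm$
\cite[Chapter~14]{fulton}; and Almkvist \cite{almkvist} has the related result
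that $(\operatorname{tr}A)^{nm+1}=0$ for every $n\times n$ matrix $A$ with
$A^{m+1}=0$. Encoding products of coefficients by means of new indeterminates
is an idea in Kronecker's tradition. Our argument was suggested by the
Dedekind--Mertens lemma (see e.g.~\cite{coquand}), which reduces products of
$m+1$ coefficients of $f$ to products of $m$ of them. None of these results is
used in the proof.

\subsection{Preliminaries}

\subsubsection{Foundations}

We reason with intuitionistic logic and without any choice principle. By $R$
we denote a commutative ring with unit. We assume neither that $1\neq 0$ in
$R$ nor that equality in $R$ is decidable. Accordingly, $n$ and $m$ are mere
bounds for the degrees: $a_{n}$ and $b_{m}$ may well be zero.

\subsubsection{Polynomials}

The \emph{component of degree} $d$ of a polynomial $P$ in several
indeterminates is the sum of its terms of total degree $d$. By $\deg P\leq D$
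we mean that all components of degree $d>D$ vanish. Taking components commutes
with substituting one indeterminate for another.

A ring element $x$ is \emph{regular} if $xy=0$ implies $y=0$. In
$R[T_{1},\ldots ,T_{N}]$ every $T_{r}$ is regular, since multiplication by it
only shifts coefficients. For $r\neq s$ so is $T_{r}-T_{s}$, which the
automorphism $T_{r}\mapsto T_{r}+T_{s}$ turns into $T_{r}$. Hence the school
argument bounding the number of roots applies; we repeat it for completeness.

\begin{lemma}\label{roots}
Let $H\in R[T_{1},\ldots ,T_{N}][T]$ have degree $<N$ in $T$. If $H(T_{r})=0$
for $r=1,\ldots ,N$, then $H=0$.
\end{lemma}

\begin{proof}
Divide $H$ by $T-T_{1}$. The remainder is $H(T_{1})=0$. The quotient has
degree $<N-1$ in $T$, and still vanishes at each $T_{r}$ with $r>1$, because
$T_{r}-T_{1}$ is regular. Continuing with $T_{2},\ldots ,T_{N}$ we arrive at
the quotient $0$.
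\end{proof}

\section{Nilpotent Coefficients by Counting Roots}

Let $f,g\in R[T]$ be written as above, and set
\[
P_{N}=f(T_{1})\cdots f(T_{N})\,.
\]
We prove the statement about \emph{nilpotent coefficients} in the following
explicit form:

\begin{description}
\item[NC] \emph{If $fg=1$, then $a_{i}^{N}=0$ whenever $1\leq i\leq n$ and
$iN>nm$.}
\end{description}

\noindent
In particular, $e=nm+1$ witnesses (\ref{nc}) for every $i$.

\subsection{A Constructive Proof}

As $a_{i}^{N}$ is the coefficient of $T_{1}^{i}\cdots T_{N}^{i}$ in $P_{N}$,
NC is contained in the next theorem.

\begin{theorem}\label{main}
If $fg=1$, then $\deg P_{N}\leq nm$ for every $N$.
\end{theorem}

\begin{proof}
This is clear for $N\leq m$. Let $N>m$, and assume it for $N-1$ factors.
Consider
\[
f(T_{1})\cdots f(T_{N})\,g(T)\ \in \ R[T_{1},\ldots ,T_{N},T]\,,
\]
and let $H$ be any of its components of degree $>nm$. Substituting $T_{r}$ for
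$T$ cancels $f(T_{r})$, and leaves $N-1$ factors, whose product has degree
$\leq nm$. So $H$ has the $N$ roots $T_{1},\ldots ,T_{N}$. Its degree in $T$
being at most $m<N$, we get $H=0$ by Lemma \ref{roots}. Thus $P_{N}\,g(T)$ has
degree $\leq nm$. Now set $T=0$, and note that $g(0)$ is a unit.
\end{proof}

\subsection{Discussion}

The proof of NC is now complete. To compare it with the shortest proofs we
know, let us recall how they go.

In \cite{AM} one first obtains $a_{n}^{r+1}b_{m-r}=0$ from the coefficient
equations of $fg=1$, by induction on $r$, so that $a_{n}$ is nilpotent. One
next checks that subtracting a nilpotent from a unit leaves a unit, and starts
a second induction with $f-a_{n}T^{n}$, which has a new inverse. Richman
\cite{richman} obtains nilpotence by showing that a ring of fractions is
trivial. The proof in \cite{schuster}, reduced to its core, is a branching
recursion over quotient rings: if $a_{i}^{k}$ vanishes modulo $a_{n}$ and
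$a_{i}^{\ell }$ modulo $b_{m}$, then $a_{i}^{k+\ell }=0$ because
$a_{n}b_{m}=0$.

These arguments remove leading coefficients one at a time. Each step changes
the ring or the polynomials, and the exponents have to be traced back through
all the steps. In the proof of Theorem \ref{main}, by contrast, $R$, $f$ and
$g$ stay fixed, and so does the bound. There is one induction, which does not
branch, and the product $fg$ is never expanded. No property of nilpotent
elements is needed, not even that they are closed under addition. What we use
instead are the extra indeterminates and Lemma \ref{roots}. The only case
distinction is between $N\leq m$ and $N>m$, so there is no decidability
hypothesis to be eliminated.

\subsection{An Alternative Proof}

If one takes Vandermonde's determinant for granted, then even the induction on
$N$ can be replaced by a single identity. Let $N>m$. Displaying only the $r$th
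row of each $N\times N$ matrix, we have
\[
V=\det \bigl(1,T_{r},\ldots ,T_{r}^{N-1}\bigr)=\prod_{r<s}(T_{s}-T_{r})\,.
\]
For $0\leq k<N-m$ replace the column $T_{r}^{k}$ by
\[
T_{r}^{k}g(T_{r})=b_{0}T_{r}^{k}+\ldots +b_{m}T_{r}^{k+m}\,.
\]
This is a triangular column operation, which multiplies the determinant by
$b_{0}^{N-m}$. Then multiply the $r$th row by $f(T_{r})$, for every $r$. In
view of $fg=1$ the outcome is
\begin{equation}
b_{0}^{N-m}\,V\,P_{N}=\det \bigl(1,\ldots ,T_{r}^{N-m-1},\
T_{r}^{N-m}f(T_{r}),\ldots ,T_{r}^{N-1}f(T_{r})\bigr)\,.  \label{det}
\end{equation}
Only $m$ columns contain $f$; whence the right-hand side has degree
$\leq \binom{N}{2}+nm$. Since $b_{0}^{N-m}V$ is regular and homogeneous of
degree $\binom{N}{2}$, all components of $P_{N}$ of degree $>nm$ vanish.

Identity (\ref{det}) is a relative of the classical expression of Schur
polynomials as quotients of alternants, and of the dual Cauchy identity
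\cite[Sections~I.3 and I.4]{macdonald}.

\subsection{Exponents}

\subsubsection{About Size}

Reading off all the coefficients of $P_{N}$, we see that Theorem \ref{main}
amounts to
\begin{equation}
i_{1}+\ldots +i_{N}>nm\rightarrow a_{i_{1}}\cdots a_{i_{N}}=0\,.  \label{weight}
\end{equation}
The uniform exponent $nm+1$ never exceeds the exponent $\binom{n+m}{n}$ from
\cite{schuster}. Indeed, the latter counts the Young diagrams inside a
rectangle with $m$ rows and $n$ columns, and there is such a diagram of every
size $0,\ldots ,nm$. For $n=m=10$ the two exponents are $101$ and $184756$.

That (\ref{weight}) cannot be improved follows from Schubert calculus
\cite[Section~14.7]{fulton}. For $n,m\geq 1$ let $R$ be the Chow ring of the
Grassmannian of $m$-dimensional subspaces of $\mathbb{C}^{n+m}$. Let $f$ and
$g$ be the Chern polynomials of the universal quotient bundle and subbundle.
These have ranks $n$ and $m$, and $fg=1$ by Whitney's formula. The ring $R$ has
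a $\mathbb{Z}$-basis $\sigma _{\lambda }$ indexed by the diagrams $\lambda $
inside the rectangle, with $\sigma _{\emptyset }=1$. By Pieri's formula,
$a_{i}\sigma _{\lambda }$ is the sum of the $\sigma _{\mu }$ for which $\mu $
arises from $\lambda $ by adding $i$ boxes in distinct columns.

Now let $1\leq i_{r}\leq n$ and $i_{1}+\ldots +i_{N}\leq nm$. Fill the
rectangle row by row, adding $i_{r}$ boxes at step $r$. The boxes added at any
one step lie in distinct columns. Hence the final diagram occurs in
$a_{i_{1}}\cdots a_{i_{N}}$ with a positive coefficient, and this product is
not zero. In particular, $\lfloor nm/i\rfloor +1$ is the least exponent that
works for $a_{i}$ over all rings.

\subsubsection{A Concrete Example}

As in \cite{schuster}, take $R=\mathbb{Z}/(8)$ with $f=1+2T+4T^{2}$ and
$g=1+6T$, for which $nm=2$. For every $N$ we have
\[
P_{N}=1+2\sum_{r}T_{r}+4\sum_{r\leq s}T_{r}T_{s}\,.
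\]
By NC we get the exponent $3$ for $a_{1}=2$ and the exponent $2$ for
$a_{2}=4$, both of which are minimal.

\section{Conclusion}

The additivity of degrees fails over a general ring, whereas the bound on the
number of roots survives as long as the roots are distinct indeterminates. We
have seen that this is all one needs for NC, including the optimal exponents.

The same observation settles Gau\ss 's lemma on primitive polynomials, which
is proposed in \cite{schuster} for a further case study. Let $f$ and $g$ be
arbitrary, and let $C$ be the ideal generated by the coefficients of $fg$.
Over $R/C$ the polynomial $f(T_{1})\cdots f(T_{m+1})\,g(T)$ has the roots
$T_{1},\ldots ,T_{m+1}$, and thus is zero by Lemma \ref{roots}. So $C$ contains
all the products $a_{i_{1}}\cdots a_{i_{m+1}}b_{j}$, a fact usually drawn from
the Dedekind--Mertens lemma. If the $a_{i}$ generate the unit ideal, and the
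$b_{j}$ do so too, then $1\in C$.

\end{document}
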